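\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Feas}{\mathrm{Feas}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Steps}{\mathrm{Steps}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\good}{\mathit{good}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\silent}{\mathit{silent}}
\newcommand{\lin}{\mathrm{in}}
\newcommand{\lout}{\mathrm{out}}
\newcommand{\req}{\mathtt{req}}
\newcommand{\grant}{\mathtt{grant}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{Complete Sets of Environment Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An unrealizable specification can be repaired by an assumption on its
inputs, but in general no single assumption is the weakest. We ask
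instead for a \emph{complete set} of assumptions: each of them makes
the specification realizable, and together they allow every input on
which the specification can be met at all. We show how to decide, for
every $\omega$-regular specification, whether the least size of a
complete set is finite, countably infinite, or uncountable. In the
first case we compute a smallest one. We also show that a countable
complete set exists if and only if the sufficient $\omega$-regular
assumptions form one. In the language of automata theory, we prove that
explorability and $\omega$-explorability are decidable for all parity
automata, which answers two questions left open by Hazard, Idir, and
Kuperberg. Both problems are in coNEXPTIME. The main step uses the
Graham--Rothschild theorem to turn infinitely many winning strategies
of the environment into a single finite certificate.
\end{abstract}

\section{Introduction}

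A synthesized system has to meet its specification on every input
sequence. Specifications are seldom written with all inputs in mind, so
the first answer of a synthesis tool is often that no system exists.
Chatterjee, Henzinger, and Jobstmann~\cite{CHJ08} proposed to make this
answer useful by computing an \emph{environment assumption} under which
a system does exist. They asked for an assumption that is sufficient,
leaves the system unconstrained, and forbids as little as possible.
They also found the obstacle. Two assumptions can be sufficient while
their disjunction is not, so a weakest assumption need not exist.

A tool that returns one assumption therefore makes a design decision
for its user, and may exclude inputs that another system would handle.
The natural remedy is to return several. Call an input sequence
\emph{feasible} if some output sequence meets the specification on it.
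Call a set of sufficient assumptions on the inputs \emph{complete} if
every feasible input satisfies one of them. A complete set of size one
is a weakest assumption. A finite complete set is a list of alternative
repairs that overlooks no feasible input.

We study whether such a list exists. For a fixed $k$, asking whether
$k$ assumptions are enough is an ordinary synthesis problem for $k$
systems that read the same input. The difficulty is to know when to
stop increasing~$k$.

\head{Example.}
Consider an input $\req$ and an output $\grant$. In each step the
system sets $\grant$ before it sees $\req$. The requests cut time into
\emph{blocks}, each of which ends with a request. The system may grant
at most once per block, and it scores a \emph{hit} if it grants in the
last step of the block.

Let $\varphi_1$ require, in addition, that all blocks have at most $N$
steps and that there are infinitely many hits. For $1\le j\le N$, the
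assumption ``infinitely many blocks have length $j$'' is sufficient,
because the system can grant in step $j$ of every block. These $N$
assumptions form a complete set. No smaller set is complete. Against
$N-1$ systems, the environment can end each block in a step in which
none of them makes its first grant of the block.

Let $\varphi_2$ allow blocks of any length and require only one hit.
No finite set is complete, since the environment can dodge finitely
many systems in the first block and then stop requesting. The countably
many assumptions ``the first block has length~$j$'' form a complete set.

Finally, let $\varphi_3$ allow blocks of any length and require
infinitely many hits. Given a sequence of systems, the environment can
dodge the first $n$ of them in the $n$-th block. Hence no countable set
is complete, and some feasible input violates \emph{every} sufficient
assumption on the inputs that is written as a formula or an automaton.

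\head{Contributions.}
We show that the three situations of the example can always be told
apart (Theorem~\ref{thm:main}).
\begin{enumerate}
\item It is decidable whether an $\omega$-regular specification has a
  finite complete set of assumptions. If it has, we compute a smallest
  one, together with a finite-state system for each assumption.
\item It is decidable whether there is a countable complete set. This
  holds if and only if every feasible input is handled by some
  finite-state system.
\end{enumerate}
For specifications given by deterministic parity automata, both
problems are in coNEXPTIME. Known results make them EXPTIME-hard, and we
do not close this gap.

The proof has three steps. We first put the $k$ competing systems in a
fixed order, which turns the game against the environment into a parity
game. If the environment wins for every $k$, it then has a memoryless
winning strategy for every $k$. Next we use the Graham--Rothschild
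theorem to replace all these strategies by one, which sees only the
occupied states, sorted by their first occupant. This strategy is a
finite table. Finally we show how to check such a table for all $k$ at
once.

\head{Related works.}
The assumptions of~\cite{CHJ08} restrict edges of a game graph and may
mention outputs, as may the permissive assumptions of Anand et
al.~\cite{AMNS23}. Brenguier~\cite{Bre16} relates maximal assumptions
on inputs to remorse-free admissible strategies, and shows that there
can be infinitely many. Whether one assumption is complete is the
problem of dominant strategies~\cite{DF11} or good-enough
synthesis~\cite{AK20}, and corresponds to history-determinism of
automata~\cite{HP06}.

The closest work concerns \emph{explorable} automata, introduced by
Hazard and Kuperberg~\cite{HK23}. An automaton is explorable if its
nondeterminism can be resolved on the fly by finitely many simultaneous
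runs, and \emph{$\omega$-explorable} if countably many runs suffice.
These are our two problems in another form (Lemma~\ref{lem:automata}).
Building on the population games of Bertrand et al.~\cite{BDGGG19},
Hazard and Kuperberg prove that explorability is EXPTIME-complete for
automata on finite words and for B\"uchi automata, and that
$\omega$-explorability is EXPTIME-complete for safety and co-B\"uchi
automata. Hazard, Idir, and Kuperberg~\cite{HIK24} extend the first
result to the parity index $[0,2]$. They leave open whether
explorability is decidable from index $[1,3]$ on, and whether
$\omega$-explorability is decidable from B\"uchi automata on. To our
knowledge these are the strongest earlier results. We answer both
questions for all indices.

Several ingredients have predecessors. The decomposition in
Theorem~\ref{thm:ordered} is the one behind Rabin measures~\cite{KK91}.
The use of Ramsey theory to make an algorithm depend only on an order
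is familiar from distributed computing~\cite{NS95}. Our recurrence
condition is a level-by-level version of the capacity condition
of~\cite{BDGGG19}, and abstracting numbers by their relative order is
standard for constraint automata~\cite{DD07}.

\head{Outline.}
Section~\ref{sec:prelim} fixes notation and states the results that we
use. Section~\ref{sec:assumptions} defines complete sets and relates
them to automata. Sections~\ref{sec:finite} and~\ref{sec:countable}
treat finite and countable sets, and Section~\ref{sec:combining} puts
the two together.

\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf Words and Automata.}
We write $[k]$ for $\{1,\dots,k\}$, and count finite sets as countable.
A \emph{parity automaton} over a finite alphabet $\Sigma$ is a tuple
$\cA=(Q,Q_0,\Delta,p)$ with a finite set $Q$ of states, a nonempty set
$Q_0\subseteq Q$ of initial states, transitions
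$\Delta\subseteq Q\times\Sigma\times Q$, and priorities
$p\colon Q\to\{0,\dots,2|Q|\}$. Every state has a successor for every
letter. An infinite sequence of states is \emph{accepting} if the least
priority that occurs infinitely often in it is even. The language
$L(\cA)$ consists of the words with an accepting run.

\begin{theorem}[Complementation~\cite{Pit06}]
\label{thm:complement}
From a parity automaton $\cA$ with $n$ states one can compute, in
exponential time, a deterministic parity automaton for
$\Sigma^\omega\setminus L(\cA)$ with $2^{n^{O(1)}}$ states and
$n^{O(1)}$ priorities.
\end{theorem}

\head{Systems and Specifications.}
Let $\cI$ and $\cO$ be finite alphabets of inputs and outputs. A
\emph{specification} is an $\omega$-regular language
$\varphi\subseteq(\cO\times\cI)^\omega$. A \emph{system} is a function
$\sigma\colon\cI^*\to\cO$. It is \emph{finite-state} if a Moore
transducer computes it. The system \emph{handles} the input
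$a_0a_1\cdots$ if the word with $t$-th letter
$(\sigma(a_0\cdots a_{t-1}),a_t)$ belongs to $\varphi$.

\head{Graph games.}
We use turn-based games of two players on finite graphs. Player~1 (she)
acts for the systems and player~2 (he) for the environment. A strategy
is \emph{memoryless} if it depends only on the current vertex. A
\emph{parity objective} assigns priorities to vertices or edges, and
player~1 wins if the least priority seen infinitely often is even.

\begin{theorem}[Memoryless strategies~\cite{EJ91,Kla94}]
\label{thm:games}
(i)~In a game with a parity objective, every vertex is winning for one
of the players, and each player has one memoryless strategy that wins
from all vertices winning for that player.
(ii)~If the objective of player~1 is a finite union of parity
objectives, then her winning vertices are computable, and she wins from
them with a computable memoryless strategy.
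\end{theorem}

\head{Rigid Surjections.}
A surjection $f\colon[K]\to[k]$ is \emph{rigid} if
$\min f^{-1}(1)<\dots<\min f^{-1}(k)$. Rigid surjections are closed
under composition.

\begin{theorem}[Graham--Rothschild~\cite{GR71}]
\label{thm:gr}
For all $1\le m\le k$ and every finite set of colors there is a $K\ge k$
with the following property. For every coloring of the rigid
surjections $[K]\to[m]$, there is a rigid surjection $f\colon[K]\to[k]$
such that all maps $h\circ f$, where $h\colon[k]\to[m]$ is a rigid
surjection, have the same color.
\end{theorem}

\section{Assumptions}
\label{sec:assumptions}

An \emph{assumption} is a set $\psi\subseteq\cI^\omega$. It is
\emph{sufficient} for $\varphi$ if some system handles all inputs in
$\psi$. If $\psi$ is $\omega$-regular, the system can be taken
finite-state~\cite{BL69}, so this agrees with the definition
in~\cite{CHJ08}. An assumption of this kind cannot be falsified by the
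system, and the environment can realize it as soon as it is nonempty.

Let $\Feas(\varphi)$ be the projection of $\varphi$ to $\cI^\omega$.
Every sufficient assumption is contained in $\Feas(\varphi)$, and every
single word of $\Feas(\varphi)$ forms a sufficient assumption. A set of
sufficient assumptions is \emph{complete} if its union is
$\Feas(\varphi)$. The \emph{assumption number} of $\varphi$ is the
least cardinality of a complete set.

\begin{example}
The specification
$(\mathtt{out}\,\mathsf{U}\,\mathtt{in}_1)\vee
(\neg\mathtt{out}\,\mathsf{U}\,\mathtt{in}_2)$ is used in~\cite{CHJ08}
to show that a weakest assumption need not exist. Its assumption number
is two, since the sufficient assumptions $\mathsf{F}\,\mathtt{in}_1$
and $\mathsf{F}\,\mathtt{in}_2$ cover all feasible inputs.
\end{example}

\begin{example}
\label{ex:nested}
Change $\varphi_1$ so that all but finitely many blocks must contain a
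grant. The system that grants in step $j$ now makes a mistake in every
block shorter than~$j$. It handles exactly those feasible inputs in
which $j$ is the \emph{least} block length that occurs infinitely
often. The $N$ systems still cover all feasible inputs, but system $j$
can afford its mistakes only because each of them is a hit for an
earlier system.
\end{example}

Example~\ref{ex:nested} shows what is new beyond B\"uchi conditions.
The systems form a hierarchy, in which each takes risks that are
covered by its predecessors, and the depth of this hierarchy has no
obvious bound. We will keep the hierarchy as a linear order and never
bound it explicitly.

It is convenient to work with automata. A \emph{resolver} for a parity
automaton $\cA$ is a function $r\colon\Sigma^*\to Q$ with
$r(\varepsilon)\in Q_0$ and $(r(u),a,r(ua))\in\Delta$ for all $u$
and~$a$. It builds a run on every infinite word, and $L(r)$ is the set
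of words on which this run is accepting. A set of resolvers
\emph{covers} $\cA$ if the union of their languages is $L(\cA)$. Let
$\cov(\cA)$ be the least cardinality of such a set. The automaton is
explorable if $\cov(\cA)$ is finite, and $\omega$-explorable if
$\cov(\cA)$ is countable.

\begin{lemma}
\label{lem:automata}
From a deterministic parity automaton for a specification $\varphi$ one
can compute in polynomial time a parity automaton $\cA$ such that
$\cov(\cA)$ is the assumption number of $\varphi$, and conversely. In
the first direction, resolvers of $\cA$ correspond to systems, and
finite-state resolvers to finite-state systems.
\end{lemma}
\begin{proof}
The assumption number is the least number of systems that together
handle all feasible inputs. Let the automaton for $\varphi$ have states
$S$, initial state $s_0$, and transition function $\delta$. Let $\cA$
have alphabet $\cI$, states $S\times\cO$, initial states
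$\{s_0\}\times\cO$, and all transitions
$((s,o),a,(\delta(s,(o,a)),o'))$. The state $(s,o)$ has the priority
of~$s$. Then $L(\cA)=\Feas(\varphi)$. A resolver is determined by the
outputs it chooses, and its language is the set of inputs that the
corresponding system handles.

Conversely, given $\cA$, take $\cI=\Sigma$ and $\cO=Q$, and let
$\varphi$ say that the outputs form an accepting run on the inputs. A
deterministic automaton checks this by remembering the last letter.
Every resolver is a system. A system that outputs an illegal state
handles no continuation of the current input, so it can be replaced by
a resolver that handles at least the same inputs.\qed
\end{proof}

From now on we fix a parity automaton $\cA=(Q,Q_0,\Delta,p)$. We also
fix a deterministic parity automaton $\cD$ for the complement of
$L(\cA)$, given by Theorem~\ref{thm:complement}. It has a state set $D$
disjoint from $Q$, an initial state $d_0$, successors $d\cdot a$, and
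priorities $p(d)$.

\section{Finite Sets of Assumptions}
\label{sec:finite}

In this section we show that $\cov(\cA)$ is infinite exactly if a
certain finite certificate exists, and we show how to check a
certificate.

\subsection{Ordered Tokens on Games}

The \emph{token game} $T_k$ has the positions $(d,c)\in D\times Q^k$.
We call $d$ component $0$ and $c_i$ component $i$ of the position.
Player~1 chooses $c\in Q_0^k$, and the play starts in $(d_0,c)$. In
each round player~2 chooses a letter $a$, the state $d$ becomes
$d\cdot a$, and player~1 moves every $c_i$ along an $a$-transition. She
wins if, for some $i\in\{0,\dots,k\}$, the $i$-th components form an
accepting sequence.

A strategy of player~1 is just a $k$-tuple of resolvers, and it is
winning exactly if these cover $\cA$. Theorem~\ref{thm:games}(ii) gives
the following.

\begin{lemma}
\label{lem:token}
For $k\ge1$ we have $\cov(\cA)\le k$ iff player~1 wins $T_k$. This is
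decidable, and if it holds, then $k$ finite-state resolvers that cover
$\cA$ can be computed.
\end{lemma}

Player~2 may need memory in $T_k$, because he has to defeat all tokens.
We now change the game so that he has to defeat only one.

\head{Reduction.}
Let $M$ consist of the symbol $\idle$ and the even priorities of $\cA$
and $\cD$. Its elements are called \emph{modes}. A \emph{place} is an
element of $P=(Q\cup\{\star\})\times M$. A token at $\star$ follows
$\cD$, and a token in mode $e$ claims that $e$ is the least priority it
will see infinitely often. The \emph{initial} places are those in
$(Q_0\cup\{\star\})\times M$.

Let $d\in D$ and $a\in\Sigma$. There is a \emph{step} from the place
$(q,m)$ to the place $(q',m')$ if $(q,a,q')\in\Delta$ or $q=q'=\star$.
Let $p'$ be $p(q')$ in the first case and $p(d\cdot a)$ in the second.
The step is labeled
\begin{itemize}
\item $\bad$ if $m\ne m'$, or if $m=m'\ne\idle$ and $p'<m$;
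\item $\good$ if $m=m'=p'$;
\item $\silent$ otherwise.
\end{itemize}
Formally, a step is a triple of a source, a label, and a target. Good
and bad steps are called \emph{events}. For $X\subseteq P$, let
$\Steps(d,X,a)$ be the set of steps with source in $X$.

The \emph{ordered game} $O_k$ has the positions $(d,c)\in D\times P^k$.
Player~1 chooses an \emph{initial position}, that is, a position
$(d_0,c)$ in which all $c_i$ are initial. In a round from $(d,c)$,
player~2 chooses a letter $a$, and $d$ becomes $d\cdot a$. Player~1
moves every token $i$ along a step with source $c_i$ from
$\Steps(d,X,a)$, where $X=\{c_1,\dots,c_k\}$ is the set of
\emph{occupied} places. She wins if
\begin{quote}
some token has infinitely many events, and the least such token has
only finitely many bad steps.
\end{quote}
We call this token the \emph{winner}. From some point on the winner
keeps one mode $e$, sees no priority below $e$, and sees $e$ infinitely
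often. So it follows an accepting sequence of $\cA$ or of $\cD$.

The game $O_k$ has a parity objective. Give a round the priority $2k+1$
if it has no event. Otherwise let $i$ be the least token with an event,
and give the round the priority $2i-1$ if this event is bad and $2i$ if
it is good.

\begin{theorem}
\label{thm:ordered}
The number $\cov(\cA)$ is finite iff player~1 wins $O_k$ for some $k$.
\end{theorem}
\begin{proof}
Under a winning strategy in $O_k$, the tokens that do not start at
$\star$ define at most $k$ resolvers. On a word of $L(\cA)$ the winner
is one of these tokens, since $\cD$ rejects. So the resolvers cover
$\cA$.

Conversely, let player~1 have a memoryless winning strategy in some
$T_n$. Let $\Gamma$ be the finite graph of the positions reachable under
this strategy, with an edge for each round. Call a set $C$ of vertices
\emph{cyclic} if the subgraph it induces is strongly connected and has
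an edge. A cyclic set $C$ is the set of vertices visited infinitely
often by some play that follows the strategy. Hence there is a component
$i(C)$ whose least priority $e(C)$ on $C$ is even. Let
$R(C)\ne\emptyset$ be the set of vertices of $C$ at which component
$i(C)$ has priority $e(C)$.

Let $\cC$ be the least family that contains the maximal cyclic subsets
of $\Gamma$ and, with every $C$, the maximal cyclic subsets of
$C\setminus R(C)$. Any two members of $\cC$ are nested or disjoint, and
if $C'\subsetneq C$, then $C'$ avoids $R(C)$. Take one token for each
$C\in\cC$, and order the tokens so that every set precedes its proper
subsets. Player~1 simulates her strategy for $T_n$. Token $C$ copies
component $i(C)$, or stays at $\star$ if $i(C)=0$. It is in mode $e(C)$
when the current vertex of $\Gamma$ lies in $C$, and idle otherwise.

Consider a play. The set $V$ of vertices visited infinitely often is
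cyclic. Let $C^*$ be the smallest member of $\cC$ that contains $V$. By
minimality, $V$ meets $R(C^*)$. So token $C^*$ has infinitely many good
steps and finitely many bad ones. If $C$ is disjoint from $C^*$, then
token $C$ is eventually idle. If $C\supsetneq C^*$, then token $C$
eventually stays in mode $e(C)$ and sees only larger priorities. In both
cases it has finitely many events. All remaining tokens come after
$C^*$. Thus $C^*$ is the winner.\qed
\end{proof}

\head{Certificates.}
The \emph{profile} of a sequence $c$ of places is the list of its
distinct entries, in the order of their first occurrence. For instance,
the profile of $(y,y,x,y,z,x)$ is $(y,x,z)$. The \emph{view} of a
position $(d,c)$ is the pair of $d$ and the profile of $c$. There are
finitely many views, independently of $k$.

A \emph{certificate} is a pair $(W,\rho)$ of a set $W$ of views and a
function $\rho\colon W\to\Sigma$. A round \emph{follows} the certificate
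if it starts in a position whose view $v$ is in $W$ and uses the letter
$\rho(v)$. The certificate is \emph{$k$-winning} if in $O_k$
\begin{enumerate}
\item[(C1)] every initial position has its view in $W$;
\item[(C2)] every round that follows the certificate ends in a position
  with view in $W$;
\item[(C3)] every infinite sequence of consecutive rounds that follow
  the certificate, from any position, is won by player~2.
\end{enumerate}
It is \emph{winning} if it is $k$-winning for all $k\ge1$.

The following observation is the reason for ordering the tokens. For
$c\in P^k$ and $f\colon[K]\to[k]$, the tuple $c\circ f\in P^K$ puts
token $j$ on the place of token $f(j)$.

\begin{lemma}
\label{lem:copy}
Let $f\colon[K]\to[k]$ be a rigid surjection. Letting token $j$ copy
token $f(j)$ turns every sequence of rounds of $O_k$ into a sequence of
rounds of $O_K$ with the same letters and the same views. If the
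sequences are infinite, the same player wins both.
\end{lemma}
\begin{proof}
By rigidity, the first occurrences of places come in the same order in
$c$ and in $c\circ f$. In particular, the same places are occupied, and
the same steps are available. If $i$ is the least token with infinitely
many events in $O_k$, then $\min f^{-1}(i)$ is the least such token in
$O_K$, and it takes the same steps. If there is no such token in $O_k$,
there is none in $O_K$.\qed
\end{proof}

\begin{lemma}
\label{lem:ramsey}
For every $k$ and every finite set of colors there is a $K$ with the
following property. For every coloring $\chi$ of $P^K$ there is a rigid
surjection $f\colon[K]\to[k]$ such that, for $c\in P^k$, the color
$\chi(c\circ f)$ depends only on the profile of $c$.
\end{lemma}
\begin{proof}
We show by induction on $m\le k$ that some $K_m\ge k$ achieves this for
all $c$ whose profile has length at most $m$. For $m=0$ take $K_0=k$.

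Let $m\ge1$. The tuples in $P^n$ with a given profile $\pi$ of length
$m$ are exactly the maps $\pi\circ h$ with $h\colon[n]\to[m]$ a rigid
surjection. Choose $K_m$ by Theorem~\ref{thm:gr} for the parameters $m$
and $K_{m-1}$, with functions from profiles of length $m$ to colors as
the new colors. Given $\chi$, color a rigid surjection
$h\colon[K_m]\to[m]$ by the function $\pi\mapsto\chi(\pi\circ h)$. We
obtain a rigid surjection $f_1\colon[K_m]\to[K_{m-1}]$ such that
$\chi(c\circ f_1)$ depends only on the profile of $c$ whenever this
profile has length $m$. The induction hypothesis for the coloring
$c\mapsto\chi(c\circ f_1)$ gives $f_2\colon[K_{m-1}]\to[k]$. Since $c$
and $c\circ f_2$ have the same profile, $f=f_2\circ f_1$ works for all
lengths up to $m$.\qed
\end{proof}

\begin{theorem}
\label{thm:uniform}
Player~2 wins $O_k$ for all $k$ iff there is a winning certificate.
\end{theorem}
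\begin{proof}
A winning certificate is a winning strategy in every $O_k$. For the
converse, fix $k$, and let $K$ be given by Lemma~\ref{lem:ramsey} with
the functions $D\to\Sigma\cup\{\bot\}$ as colors. By
Theorem~\ref{thm:games}(i), player~2 has a memoryless strategy $\tau$ in
$O_K$ that wins from all his winning positions. These include all
initial positions. Color $c\in P^K$ by the function that maps $d$ to
$\tau(d,c)$ if $(d,c)$ is winning for him, and to $\bot$ otherwise. Let
$f$ be the resulting rigid surjection.

Let $W$ be the set of views of the positions $(d,c)$ of $O_k$ for which
$(d,c\circ f)$ is winning for player~2, and let $\rho$ map the view of
such a position to $\tau(d,c\circ f)$. By the choice of $f$, both the
condition and the letter depend only on the view. The map
$(d,c)\mapsto(d,c\circ f)$ preserves initial positions, which gives
(C1). By Lemma~\ref{lem:copy}, it turns rounds that follow $(W,\rho)$
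into rounds that follow $\tau$ from winning positions. This gives (C2)
and (C3). So there is a $k$-winning certificate.

By Lemma~\ref{lem:copy} with the map $j\mapsto\min(j,k')$, a $k$-winning
certificate is $k'$-winning for all $k'\le k$. Since there are finitely
many certificates, one of them is $k$-winning for infinitely many $k$,
and hence for all.\qed
\end{proof}

The number $K$ is enormous, but it is used only in this proof. Our
algorithm never computes it.

\subsection{Computing Certificates}

Fix a certificate $(W,\rho)$. To check it for all $k$ at once, we forget
the individual tokens. For each step we record only the least token that
takes it, and we let these indices range over $\mathbb{Q}$.

\head{Moves.}
Let $v=(d,\pi)\in W$, and let $X$ be the set of places in $\pi$.
Consider an injective function $\mu$ from a subset of
$\Steps(d,X,\rho(v))$ to $\mathbb{Q}$. Its values are called
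\emph{levels}. Let $\lout_\mu(x)$ be the least level of a step with
source $x$, and $\lin_\mu(y)$ the least level of a step with target $y$.
Both are $\infty$ if there is no such step. We call $\mu$ a \emph{move}
from $v$ if its sources, sorted by $\lout_\mu$, form the list $\pi$. The
move leads to the view $(d\cdot\rho(v),\pi')$, where $\pi'$ lists its
targets, sorted by $\lin_\mu$.

A round that follows the certificate \emph{induces} a move between its
two views: the level of a step is the least token that takes it.
Conversely, every move comes from a round with the same two views. Take
one token for each step, and order the tokens by level. Hence (C1) and
(C2) hold for all $k$ exactly if the certificate is \emph{closed}, by
which we mean that $W$ contains every view $(d_0,\pi)$ in which $\pi$
consists of initial places, and every move from a view in $W$ leads to a
view in $W$.

\head{Segments and Loops.}
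A \emph{segment} is a sequence $\mu_1,\dots,\mu_\ell$ of $\ell\ge1$
moves, each from the view to which the previous one leads, such that
$\lin_{\mu_t}=\lout_{\mu_{t+1}}$ for $t<\ell$. A \emph{walk} is a
sequence of steps $s_1,\dots,s_\ell$, with $s_t$ in the domain of
$\mu_t$, in which every step starts where the previous one ends. Its
level is $\max_t\mu_t(s_t)$. The \emph{summary} of the segment consists
of
\begin{itemize}
\item the least level $\beta(x,y)$ of a walk from $x$ to $y$, for all
  places $x$ and $y$;
\item the least level $g$ of a good step and the least level $b$ of a
  bad step,
\end{itemize}
with $\min\emptyset=\infty$.

A step of level $j$ always lies on a walk of level $j$. Indeed, we can
extend it forward by steps of least level out of the current place, and
backward by steps of least level into the current place. The levels do
not increase in either direction, because
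$\lin_{\mu_t}=\lout_{\mu_{t+1}}$. It follows that
\begin{equation}
\label{eq:minima}
\lout_{\mu_1}(x)=\min_y\beta(x,y)
\qquad\text{and}\qquad
\lin_{\mu_\ell}(y)=\min_x\beta(x,y).
\end{equation}

For $j\in\mathbb{Q}$, let $G_j$ be the directed graph on $P$ with the
edges $(x,y)$ such that $\beta(x,y)\le j$. The segment is a \emph{loop}
if
\begin{enumerate}
\item[(L1)] it starts and ends in the same state of $\cD$;
\item[(L2)] $g<b$;
\item[(L3)] for every $j$, every edge of $G_j$ lies on a cycle of $G_j$.
\end{enumerate}
The recurrence condition (L3) says that the tokens sent away at any
level can be brought back at that level.

\begin{lemma}
\label{lem:loop}
A closed certificate is winning iff it has no loop.
\end{lemma}
\begin{proof}
Suppose first that the certificate is not winning. Then for some $k$
player~1 wins an infinite sequence of rounds that follow it. Let $i$ be
the winner. Since $O_k$ is finite, some part of the sequence leads from
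a position $(d,c)$ back to $(d,c)$, and contains a good step of token
$i$, no bad step of token $i$, and no event of a smaller token. The
induced moves form a segment, because $\lin_{\mu_t}(x)$ and
$\lout_{\mu_{t+1}}(x)$ are both the least token at $x$ after round $t$.
The segment satisfies (L1), and (L2) holds because $g\le i<b$.

For (L3), take a walk $s_1,\dots,s_\ell$ from $x$ to $y$ of level at
most $j$. Let $i_t\le j$ be the least token that takes $s_t$ in round
$t$. Every token ends where it started, so $x=c_{i_1}$ and
$y=c_{i_\ell}$. For $t<\ell$, the tokens $i_t$ and $i_{t+1}$ are at the
same place after round $t$. Following token $i_{t+1}$ up to this point
and token $i_t$ afterwards gives a walk of level at most $j$ from
$c_{i_{t+1}}$ to $c_{i_t}$. So $G_j$ has a path from $y$ to $x$, and the
segment is a loop.

Conversely, let $\mu_1,\dots,\mu_\ell$ be a loop. By (L3), a place has
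an outgoing edge in $G_j$ iff it has an incoming one. So
$\lin_{\mu_\ell}=\lout_{\mu_1}$ by~\eqref{eq:minima}. Together with
(L1), this shows that the loop ends in the view in which it starts. We
repeat it forever and realize the result with finitely many tokens.

Let $s$ be a step of $\mu_t$, and let $j=\mu_t(s)$. The step lies on a
walk of level $j$, from $x$ to $y$ say. By (L3), we can append walks of
level at most $j$ until we are back at~$x$. This gives a closed sequence
of steps through some number $h$ of copies of the loop. Repeat it
forever, and take its $h$ shifts by multiples of $\ell$. We regard these
as $h$ tokens \emph{of level $j$}. They take only steps of level at most
$j$, and in every repetition of $\mu_t$ one of them takes $s$. Do this
for all $t$ and $s$, and order the finitely many resulting tokens by
level, breaking ties arbitrarily.

In a repetition of $\mu_t$, the tokens take exactly the steps of
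$\mu_t$, and the least token that takes $s$ has level $\mu_t(s)$. So the
least token at a place $x$ has level $\lout_{\mu_t}(x)$, and the current
view is the one from which $\mu_t$ starts. All rounds are therefore
legal and follow the certificate. By (L2), tokens of level below $g$
have no events, and tokens of level $g$ have no bad steps. Some token of
level $g$ has infinitely many good steps. Thus player~1 wins, and (C3)
fails.\qed
\end{proof}

\begin{theorem}
\label{thm:check}
Whether a certificate is winning can be decided in time exponential in
the size of $\cA$.
\end{theorem}
\begin{proof}
Here exponential means $2^{|\cA|^{O(1)}}$. The set $P$ has polynomial
size. There are exponentially many views, and a move has at most
$3|P|^2$ steps. The view to which a move leads depends only on the
relative order of its levels. So closure can be checked by enumeration.

The \emph{type} of a segment consists of its first and last view and of
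the order type of its summary, which records the comparisons among its
$|P|^2+2$ entries and which of them are $\infty$. There are
exponentially many types, and the type determines whether a segment is a
loop. By~\eqref{eq:minima}, a move $\mu$ from the last view can be
appended iff $\lout_\mu(y)=\min_x\beta(x,y)$ for all $y$. The new
summary has
\[
\beta'(x,z)=\min\{\,\max(\beta(x,y),\mu(s))\mid
  y\in P,\ s\text{ a step of }\mu\text{ from }y\text{ to }z\,\},
\]
and $g'$ and $b'$ are the minima of $g$ and $b$ with the levels of the
good and the bad steps of $\mu$, respectively.

The summaries of two segments of the same type are related by an order
automorphism of $\mathbb{Q}$. This automorphism maps the moves that can
be appended to one segment onto those that can be appended to the other,
and it commutes with minima and maxima. So the set of types of the
one-move extensions of a segment depends only on its type. We compute
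this set by enumerating the relative orders of the polynomially many
numbers in the summary and the move. A search of the graph of types,
starting from the types of single moves, now finds all types of
segments. Lemma~\ref{lem:loop} concludes the proof.\qed
\end{proof}

\section{Countable Sets of Assumptions}
\label{sec:countable}

With countably many resolvers, any finite number of wrong choices can be
repaired, since there are only countably many ways to repair them. We
show that this is the \emph{only} advantage of countably many resolvers
over finitely many.

\subsection{Jumping Tokens on Games}

Let $\Steps^+(d,X,a)$ consist of $\Steps(d,X,a)$ and of all
\emph{jumps} $(x,\bad,y)$, where $x\in X$ and $y$ is the target of some
step in $\Steps(d,X,a)$. The game $O^+_k$ is defined like $O_k$, with
$\Steps^+$ in place of $\Steps$. So a token may move to any place that
some token could reach in this round, at the price of a bad step. We
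speak of \emph{jump certificates} when (C1)--(C3) refer to $O^+_k$.

The proofs from Lemma~\ref{lem:copy} to Theorem~\ref{thm:check} use only
that the available steps are determined by the state of $\cD$, the set
of occupied places, and the letter, and that they can be listed
efficiently. So these results hold for $O_k^+$ and jump certificates
with the same proofs.

\begin{lemma}
\label{lem:jump-sound}
If player~1 wins $O^+_k$ for some $k$, then the finite-state resolvers
cover $\cA$.
\end{lemma}
\begin{proof}
Fix a memoryless winning strategy. The position that it reaches on a
finite word $u$ is computed by a finite automaton. By induction on $u$,
if a place $(q,m)$ with $q\in Q$ is occupied after $u$, then $\cA$ has a
run on $u$ that ends in $q$.

For every $u$ and every token $i$ that is at such a place after $u$,
define a resolver $r_{u,i}$. It follows a fixed run on $u$ to the state
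of token $i$, and then follows token $i$. If the input deviates from
$u$, or if token $i$ takes a bad step after $u$, it continues by a fixed
memoryless rule. This resolver is finite-state.

Let $w\in L(\cA)$, and let $i$ be the winner of the play on $w$. After
some prefix $u$ of $w$, token $i$ takes no bad step, and in particular
no jump. From then on it follows an accepting sequence of $\cA$ or of
$\cD$. Since $\cD$ rejects $w$, it is a sequence of $\cA$, and
$w\in L(r_{u,i})$.\qed
\end{proof}

\begin{lemma}
\label{lem:jump-complete}
If there is a winning jump certificate, then no countable set of
resolvers covers $\cA$.
\end{lemma}
\begin{proof}
Let $(W,\rho)$ be a winning jump certificate, and suppose that a
countable set $R$ of resolvers covers $\cA$. Take one token for every
triple $(z,e,t_0)$, where $z\in R\cup\{\star\}$, $e$ is an even
priority, and $t_0\in\mathbb{N}$. The token follows the resolver $z$, or
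stays at $\star$. It is idle before time $t_0$ and enters mode $e$ at
time $t_0$. If it later sees a priority below $e$, it becomes idle
forever in the next round. So it never jumps, and it has at most three
bad steps. Enumerate all these tokens as $1,2,3,\dots$

An infinite sequence of places has a profile, which is also the profile
of all its sufficiently long prefixes. Thus views make sense for
infinitely many tokens. Moreover, for any finite interval of time and
all large $k$, the first $k$ tokens play legal rounds of $O_k^+$ with
the same views. By (C1) and (C2), player~2 can therefore follow
$(W,\rho)$ forever. Let $w$ be the word that he produces. Either $\cD$
accepts $w$ or $w\in L(r)$ for some $r\in R$. In both cases some token
has infinitely many good steps.

Let $i$ be the least token with infinitely many events. From some time
on, the smaller tokens have no events and token $i$ has no bad steps.
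Beyond this time choose $t<t'$ such that the views at $t$ and $t'$ are
equal, each of the tokens $1,\dots,i$ is at the same place at $t$ and
$t'$, and token $i$ takes a good step in between. Choose $k\ge i$ so
large that the first $k$ tokens have the full profile at all times from
$t$ to $t'$.

Let the first $k$ tokens play the rounds from $t$ to $t'$ as before,
with one change. In the last round, each token beyond $i$ jumps to the
place it had at time $t$. These jumps are legal. Every place occupied at
time $t$ is also occupied at time $t'$, so it is the target of an
ordinary step from a place occupied at time $t'-1$, and that place holds
one of the first $k$ tokens.

We have obtained a sequence of rounds of $O_k^+$ that follow the
certificate and lead from a position back to itself. If we repeat it
forever, token $i$ is the winner. This contradicts (C3).\qed
\end{proof}

\subsection{Computing Countable Covers}

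\begin{theorem}
\label{thm:countable}
The following are equivalent.
\begin{enumerate}
\item[(a)] The number $\cov(\cA)$ is countable.
\item[(b)] There is no winning jump certificate.
\item[(c)] Player~1 wins $O_k^+$ for some $k$.
\item[(d)] The finite-state resolvers cover $\cA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:jump-complete} shows that (a) implies (b).
Theorem~\ref{thm:uniform} for $O_k^+$ and determinacy show that (b)
implies (c). Lemma~\ref{lem:jump-sound} shows that (c) implies (d).
Finally, (d) implies (a) because there are only countably many
finite-state resolvers.\qed
\end{proof}

If these conditions hold, we find a $k$ as in (c) by solving
$O_1^+,O_2^+,\dots$ in turn. One memoryless winning strategy in $O_k^+$
is then a finite description of the whole cover $\{r_{u,i}\}$.

\section{Combining the Finite and the Countable Case}
\label{sec:combining}

By Theorems~\ref{thm:ordered} and~\ref{thm:uniform}, $\cov(\cA)$ is
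infinite iff there is a winning certificate. By
Theorem~\ref{thm:countable}, it is uncountable iff there is a winning
jump certificate. A certificate has exponential size, and by
Theorem~\ref{thm:check} it can be checked in exponential time. We
conclude the following.

\begin{theorem}
\label{thm:explorable}
Explorability and $\omega$-explorability of parity automata, with any
number of priorities, are decidable in coNEXPTIME.
\end{theorem}

If $\cA$ is explorable, we obtain a smallest cover by testing $L(\cA)$
for emptiness and then applying Lemma~\ref{lem:token} for
$k=1,2,\dots$\,. The inputs handled by a finite-state system form an
$\omega$-regular language, which can be computed from the system, and
every sufficient $\omega$-regular assumption is contained in such a
language. With Lemma~\ref{lem:automata} we arrive at our main result.

\begin{theorem}
\label{thm:main}
For every $\omega$-regular specification $\varphi$, one can decide which
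of the following three cases holds.
\begin{enumerate}
\item The assumption number is finite. Then one can compute a complete
  set of least size. It consists of $\omega$-regular assumptions, each
  given with a finite-state system that handles it.
\item The assumption number is countably infinite. Then the sufficient
  $\omega$-regular assumptions form a complete set.
\item The assumption number is uncountable. Then some feasible input
  lies in no sufficient $\omega$-regular assumption.
\end{enumerate}
If $\varphi$ is given by a deterministic parity automaton, then deciding
whether the assumption number is finite, and deciding whether it is
countable, are in coNEXPTIME.
\end{theorem}

By Lemma~\ref{lem:automata} and the lower bounds of~\cite{HK23}, both
problems are EXPTIME-hard. Their exact complexity remains open. LTL
specifications are covered by first translating them into deterministic
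parity automata.

The same argument applies to the control of populations. Let $\cA$
describe one agent. A controller sees the states of $k$ agents and
broadcasts a letter in each round, after which every agent takes a
transition of its own choice. The controller wins if the runs of
\emph{all} agents are accepting. This extends the synchronization
objective of~\cite{BDGGG19} to an arbitrary parity objective for each
agent.

\begin{corollary}
Whether the controller wins for every number $k$ of agents is decidable
in NEXPTIME.
\end{corollary}
\begin{proof}
Let $\cA'$ be $\cA$ with the acceptance of runs complemented, which is
done by shifting priorities. The controller wins exactly if no agent has
an accepting run of $\cA'$. If some word lies outside $L(\cA')$, it wins
for every $k$ by playing this word, and this case is recognized in
exponential time. Otherwise the controller is player~2 in the token game
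$T_k$ of $\cA'$. It then wins for all $k$ iff $\cA'$ is not
explorable.\qed
\end{proof}

The specifications $\varphi_1$, $\varphi_2$, and $\varphi_3$ of the
introduction fall into the three cases of Theorem~\ref{thm:main}, in
this order. For $\varphi_1$ the algorithm returns $N$ assumptions that
leave out no feasible input. For $\varphi_2$ it reports that every
finite list leaves out some feasible input, although each feasible input
is allowed by some sufficient $\omega$-regular assumption. For
$\varphi_3$ it finds a jump certificate, which proves that no process of
adding $\omega$-regular assumptions, however long it runs, can account
for all feasible inputs.

\end{document}
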